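\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}

\title{A short proof of the normal form for monoids defined by cyclic
permutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The monoid with generators $a_1,\ldots,a_n$ in which all cyclic
permutations of the word $a_1a_2\cdots a_n$ are identified is
considered. A short proof is given of the normal form found by Ced\'o,
Jespers and Okni\'nski. It rests on one observation: if a word contains
several of these cyclic permutations, then erasing any single one of
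them gives the same element of the monoid. Cancellativity follows at
once, and the normal form is deduced from it without a rewriting
system. The description of the group of fractions is also recovered, as
is the fact that the monoid algebra is a semiprimitive domain.
\end{abstract}

{\it keywords: permutation relation, normal form, cancellative monoid,
group of fractions, semigroup algebra}

\section{Introduction}

For a subset $H$ of the symmetric group $\Sym_n$, let $S_n(H)$ be the
monoid with generators $a_1,\ldots,a_n$ and relations
$$a_1a_2\cdots a_n=a_{\sigma(1)}a_{\sigma(2)}\cdots a_{\sigma(n)},
\qquad \sigma\in H.$$
These monoids and their algebras were introduced by Ced\'o, Jespers and
Okni\'nski \cite{cjo}. Later work deals, among other cases, with abelian
groups $H$ \cite{abelian}, groups of dihedral type \cite{dihedral} and
the full symmetric group \cite{qiuchen}. The basic case, on which both
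\cite{abelian} and \cite{dihedral} rely, is that of the group generated
by the cycle $(1,2,\ldots,n)$. We write $S_n$ for the corresponding
monoid. The main result of \cite{cjo}, Theorem~2.1 there, is a normal
form for the elements of $S_n$. From it the authors deduce that $S_n$ is
cancellative, that its group of fractions is the direct product of a
free group and an infinite cyclic group, and that its algebra over a
field is a semiprimitive domain.

The proof in \cite{cjo} applies the diamond lemma to an infinite family
of rewriting rules, whose overlaps are resolved in five cases with
further subcases. Cancellativity can also be obtained from two older
general theories. First, the left and right graphs of the presentation
of $S_n$ are stars, so Adian's theorem on presentations without cycles
\cite{adian} embeds $S_n$ in a group (see \cite[Section~2]{chouraqui}
for the statement). Second, $S_n$ is a Garside monoid in the sense of
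Dehornoy and Paris \cite{dp}. It belongs to the family now called
circular monoids, whose greedy normal form is recalled in
\cite[Section~5]{cggw}. In that setting one proves cancellativity either
by Garside's double induction, on the length of a word and on the number
of relations applied \cite{garside}, or by a completeness criterion for
word reversing \cite{dehornoy}.

The purpose of this note is to give a proof that needs none of these
tools. We write down the inverse of multiplication by the central
element $z=a_1\cdots a_n$: it consists in erasing one cyclic permutation
of $a_1\cdots a_n$ from a word. The point is to erase only once and to
compare the results in $S_n$, rather than in the free monoid. Then no
ordering of words, confluence argument or double induction is required,
and two short checks show that the operation is well defined
(Lemma~\ref{cancel}). Thus cancellativity comes first, and the normal
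form (Theorem~\ref{normalform}) is a consequence, which reverses the
order of \cite{cjo}. The group of fractions and the algebra are then
treated in Theorem~\ref{group} and Corollary~\ref{algebra}. The only
result that we quote is the orderability of free groups, and it is used
only in the corollary. The final section comments on other relations.

The statements proved here are known, and the contribution is the proof.
The idea of working with one distinguished common multiple of the
generators goes back to Garside \cite{garside}. The distinction between
disjoint and overlapping occurrences is familiar from free reduction and
from applications of Newman's lemma \cite{newman}. The centrality of
$z$, the passage from cancelling $z$ to cancelling the generators, the
localization at $z$, and the remark that an element outside $zS_n$ is
represented by only one word all appear in \cite{cjo}. Normal forms with
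two exponents, as in (\ref{two}) below, are used in \cite{dihedral}.

In what follows $n\geq 2$ and $K$ is any field. The free monoid on
$a_1,\ldots,a_n$ is denoted by $FM_n$, and its elements are called
words. A subword always consists of consecutive letters. We write
$\langle X\rangle$ for the submonoid and $\gr(X)$ for the subgroup
generated by $X$.

\section{The case of cyclic permutations}\label{cyclic}

Call the $n$ words
$$c_i=a_i\cdots a_na_1\cdots a_{i-1},\qquad 1\leq i\leq n,$$
{\it rotations}, and put $c_{n+1}=c_1$. A rotation is determined by its
first letter, and if $uv$ is a rotation then so is $vu$.

Let $\pi\colon FM_n\longrightarrow S_n$ be the natural map. By the
definition of $S_n$, two words have the same image exactly when they are
joined by a finite sequence of {\it moves}, where a move replaces a
subword that is a rotation by another rotation. Moves preserve length,
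so elements of $S_n$ have a length. All rotations have the same image
$z$. This element is central, since $c_ia_i=a_ic_{i+1}$ in $FM_n$.

\begin{lemma}\label{cancel}
The monoid $S_n$ is cancellative.
\end{lemma}

\begin{proof}
Let $w$ be a word that contains a rotation. Erase one occurrence of a
rotation from $w$, and let $d(w)\in S_n$ be the image of the remaining
word. To see that $d(w)$ does not depend on the choice, consider two
occurrences.
\begin{itemize}
\item[(i)] If they are disjoint, then $w=w_1c_iw_2c_jw_3$. Because $z$
is central, erasing either one gives the element $z\pi(w_1w_2w_3)$.

\item[(ii)] If they overlap, then $w=w_1uvu'w_2$, where $uv$ and $vu'$
are the two occurrences and $v$ is nonempty. The rotations $vu$ and
$vu'$ have the same first letter, so $u=u'$. Erasing either occurrence
leaves the word $w_1uw_2$.
\end{itemize}
If a move takes $w$ to $w'$, then $w'$ also contains a rotation, and
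$d(w)=d(w')$: in each word, erase the rotation involved in the move.
Hence $d(w)$ depends only on $\pi(w)$. Since $d(c_1u)=\pi(u)$ for every
word $u$, we conclude that $zs=zt$ implies $s=t$, for $s,t\in S_n$.

Finally, $a_i$ is the last letter of $c_{i+1}$ and the first letter of
$c_i$. So $a_is=a_it$ implies $zs=zt$, and $sa_i=ta_i$ implies $sz=tz$.
As $z$ is central, $s=t$ in both cases.
\end{proof}

We can now prove the normal form theorem, \cite[Theorem~2.1]{cjo}.

\begin{theorem}\label{normalform}
Let $B=S_n\setminus(a_1S_n\cup a_2\cdots a_nS_n)$. Every $a\in S_n$ has
exactly one expression
\begin{equation}\label{nf}
a=a_1^i(a_1a_2\cdots a_n)^{\varepsilon}(a_2\cdots a_n)^jb
\end{equation}
with integers $i,j\geq 0$, $\varepsilon\in\{0,1\}$ and $b\in B$, subject
to the condition that $\varepsilon=1$ or $i=0$ whenever $j\geq 1$.
\end{theorem}

\begin{proof}
Put $x=a_1$ and $y=a_2\cdots a_n$ in $S_n$, so that $xy=yx=z$. Then
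(\ref{nf}) reads
\begin{equation}\label{two}
a=x^py^qb,\qquad p,q\geq 0,\quad b\in B,
\end{equation}
with $(p,q)=(i+\varepsilon,j+\varepsilon)$. Each pair $(p,q)$ comes from
exactly one permitted triple $(i,\varepsilon,j)$, namely the one with
$\varepsilon=1$ if $pq\neq 0$ and with $\varepsilon=0$ if $pq=0$. So it
is enough to prove existence and uniqueness of (\ref{two}).

For existence, split off left factors $x$ or $y$ from $a$ for as long as
possible. The length drops at each step, so we reach an element of $B$,
and the factors that were split off commute.

For uniqueness, let $x^py^qb=x^{p'}y^{q'}b'$ with $b,b'\in B$. By
Lemma~\ref{cancel} we may cancel common powers of $x$ and $y$, and so
assume that $\min(p,p')=\min(q,q')=0$. If both exponents on one side are
zero, then the definition of $B$ forces the same on the other side, and
$b=b'$. Otherwise, after possibly exchanging the sides,
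$$x^pb=y^{q'}b'\quad\mbox{with}\quad p,q'\geq 1.$$
Let $w$ be a word representing $b$. It contains no rotation, since
otherwise $b\in zS_n\subseteq xS_n$. Nor does $a_1^pw$ contain one: a
rotation starting in the prefix $a_1^p$ would be $a_1a_2\cdots a_n$, so
$w$ would begin with $a_2\cdots a_n$, whereas $b\notin yS_n$. Thus no
move applies to $a_1^pw$, and it is the only word representing $x^pb$.
But $y^{q'}b'$ is represented by a word that begins with $a_2$, a
contradiction.
\end{proof}

Lemma~\ref{cancel} also gives the remaining part of
\cite[Theorem~2.2]{cjo}, with no use of the normal form.

\begin{theorem}\label{group}
The central localization $G=S_n\langle z\rangle^{-1}$ is a group of
fractions of $S_n$. Moreover $G=F\times C$, where
$F=\gr(a_1,\ldots,a_{n-1})$ is free of rank $n-1$ and $C=\gr(z)$ is
infinite cyclic.
\end{theorem}

\begin{proof}
Since $z$ is central and cancellable, the fractions $sz^{-k}$, with
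$s\in S_n$ and $k\geq 0$, form a monoid $G$ that contains $S_n$. Each
$a_i$ is a left and a right divisor of $z$, so $G$ is a group. A
homomorphism $f$ from $S_n$ to a group extends uniquely to $G$, by
$sz^{-k}\mapsto f(s)f(z)^{-k}$. Hence the presentation of $S_n$ is also
a group presentation of $G$.

In a group, with $z=a_1\cdots a_n$, we have
$c_{i+1}=(a_1\cdots a_i)^{-1}z(a_1\cdots a_i)$. So the defining
relations say that $z$ commutes with $a_1\cdots a_i$ for $1\leq i<n$,
or equivalently with each of $a_1,\ldots,a_{n-1}$. Replacing the
generator $a_n=(a_1\cdots a_{n-1})^{-1}z$ by $z$, we present $G$ with
generators $a_1,\ldots,a_{n-1},z$ and relations $za_i=a_iz$ for
$1\leq i<n$. This is the asserted direct product.
\end{proof}

For completeness we derive \cite[Corollary~2.3]{cjo}, by standard
leading term arguments.

\begin{corollary}\label{algebra}
For every field $K$, the ring $K[S_n]$ has no zero divisors and its
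Jacobson radical is zero.
\end{corollary}

\begin{proof}
A free group has a total order that is invariant under left and right
multiplication \cite[Chapter~13]{passman}. Hence so does $F\times C$,
ordered lexicographically. For nonzero $\alpha,\beta\in K[S_n]$, the
product of the largest elements of their supports has a nonzero
coefficient in $\alpha\beta$. Thus $K[S_n]$ is a domain. It is graded by
length, so degrees add under multiplication and every unit has degree
zero. A nonzero element $\alpha$ of the Jacobson radical would give a
unit $1+z\alpha$ of positive degree, which is impossible.
\end{proof}

\section{More general relations}

We close with two comments on the scope of the method. Neither is needed
for the results above.

Suppose that a subgroup $H$ of $\Sym_n$ properly contains the group
generated by $(1,2,\ldots,n)$. Then $z$ is still central in $S_n(H)$, so
the argument for disjoint occurrences remains valid. The argument for
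overlaps cannot be extended. Indeed, $H$ contains some $\tau\neq 1$ with
$\tau(1)=1$, and $a_2\cdots a_n\neq a_{\tau(2)}\cdots a_{\tau(n)}$ in
$S_n(H)$ because no relation applies to a word of length $n-1$. So $a_1$
is not cancellable. This obstruction is noted in
\cite[Section~3]{abelian}.

On the other hand, the length of the relations need not equal the number
of generators. For $\ell\geq 2$, the circular monoid $M(n,\ell)$ is
obtained from $FM_n$ by identifying the words
$c_i=a_ia_{i+1}\cdots a_{i+\ell-1}$, with indices taken modulo $n$. Thus
$S_n=M(n,n)$. The following fact is part of the Garside structure of
these monoids \cite{cggw,dp}, and it too can be proved by erasing.

\begin{proposition}
The monoid $M(n,\ell)$ is cancellative.
\end{proposition}

\begin{proof}
Again let $\pi$ be the natural map and $z=\pi(c_i)$. The automorphism
$\theta\colon a_i\mapsto a_{i+\ell}$ of $FM_n$ permutes the $c_i$, so it
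induces an automorphism of $M(n,\ell)$. From $a_ic_{i+1}=c_ia_{i+\ell}$
we get $sz=z\theta(s)$ for all $s\in M(n,\ell)$. Define
$$d(w_1c_iw_2)=\pi(\theta(w_1)w_2).$$
In case (i) of the proof of Lemma~\ref{cancel}, both choices give
$\pi(\theta(w_1))\,z\,\pi(\theta(w_2)w_3)$. In case (ii), the letters of
$uvu'$ have consecutive indices, so $u'=\theta(u)$ and both choices give
$\pi(\theta(w_1u)w_2)$. As before, $d$ is unchanged by moves, and
$zs=zt$ implies $s=t$. Therefore $sz=tz$ implies $\theta(s)=\theta(t)$,
and again $s=t$. Every generator divides $z$ on both sides, so it can be
cancelled on both sides.
\end{proof}

\end{document}
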